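\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}

\title{Model selection at the minimax rate in linear bandits\\ with arbitrary action sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a strategy for linear bandits with regret $d\sqrt T$, up to logarithmic factors, where $d$ is the unknown dimension of the smallest nested model containing the parameter. The action sets may be infinite and may change at every round, provided that they do not react to the play. The rate is minimax, and the best earlier bound was $d^2\sqrt T$. The model is selected with a non-asymptotic confidence ball for the prediction error. For action sets that do react, we prove that $d^2\sqrt T$ is the optimal rate.
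\end{abstract}

\section{Introduction}
This paper is about model selection in linear bandits, with no condition on the size or the geometry of the action sets. At each round $t=1,\dots,T$, a learner is shown a set $A_t$ of vectors, picks $a_t\in A_t$ and receives a noisy reward with mean $\ip{\theta}{a_t}$. The regret is
\begin{equation}\label{eq:regret}
R_T=\sum_{t=1}^T\Big(\max_{a\in A_t}\ip{\theta}{a}-\ip{\theta}{a_t}\Big).
\end{equation}
Let $S_d$ be the space of vectors whose coordinates vanish after the $d$-th. When $\theta$ is known to lie in $S_d$, the minimax regret is $d\sqrt T$ up to logarithms, see Dani, Hayes \& Kakade \cite{DHK} and Abbasi-Yadkori, P\'al \& Szepesv\'ari \cite{APS}. We ask whether one strategy can reach this rate for all $d$ at once.

Foster, Krishnamurthy \& Luo \cite{FKL,FKLopen} raised the question of matching the oracle rate in bandit model selection. Their results concern a small number of actions and i.i.d.\ contexts, as do those of Chatterji, Muthukumar \& Bartlett \cite{CMB}, Muthukumar \& Krishnamurthy \cite{MK} and Krishnamurthy, Propp \& Athey \cite{KPA}. For general action sets, the available methods combine base algorithms, by corralling (Agarwal et al.\ \cite{ALNS}, Pacchiano et al.\ \cite{Pa1}) or by regret balancing (Pacchiano et al.\ \cite{Pa2}, Cutkosky et al.\ \cite{Cu}). They square the complexity and give $d^2\sqrt T$, which is trivial as soon as $d\ge T^{1/4}$. To our knowledge, this is the best bound without further assumptions. Ghosh, Sankararaman \& Ramchandran \cite{GSR} avoid the square on special action sets, at a price depending on the smallest nonzero coordinate of $\theta$. Zhu \& Nowak \cite{ZN} obtain $d\sqrt T$ for a fixed set of $K$ actions, up to powers of $\ln K$ and $\ln T$, but $\ln K$ is of the order of the dimension for a discretized convex body. On the negative side, Marinov \& Zimmert \cite{MZ} proved that the square is unavoidable for general policy classes, and \cite{ZN} proved that the finite-action rate $\sqrt{dT}$ cannot be reached for all $d$. Neither result decides between $d$ and $d^2$ in our problem.

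Our approach is related to the adaptive confidence balls of Lerasle \cite{Le}, which build on Laurent \cite{La}, Baraud \cite{Ba} and Robins \& van der Vaart \cite{RV}. There, the squared error of an estimator is estimated directly, by $U$-statistics in which a resampling term removes the variance. This takes far fewer observations than estimating the unknown function, and the resulting honest bound selects the model. We keep the general principle of bounding the error directly. The learner plays according to a small model, maintains a confidence ball for its prediction error, and doubles the dimension when the error is too large. A $U$-statistic was already used to detect misspecification in bandits in \cite{FKL}.

Two new ingredients are needed. First, the squared radius in \cite{Le} contains a term proportional to the square root of the dimension of the large model, and \cite{Le} shows that it cannot be removed for an i.i.d.\ sample. We cannot afford this term. We remove it by following the same random policy over a block of rounds, at all sampling rates simultaneously, and by counting the $U$-statistics that are large. Second, the policies must be drawn so that their errors control the regret, although the future action sets are unknown. We obtain this from an online version of optimal design.

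The outcome is a dichotomy. If the action sets are fixed in advance, or drawn at random independently of the play, the regret is at most a constant times $d\sqrt T\ln^5(2T)$, so adaptation costs only logarithms. If they may depend on the past, a regret close to $\sqrt T$ on $S_1$ forces a regret close to $d^2\sqrt T$ on $S_d$.

Section \ref{s2} fixes the notations and the assumptions. Section \ref{s3} describes the exploration scheme and the confidence ball. Section \ref{s4} contains the strategy, its regret bound and the lower bound. The proofs are gathered in Section \ref{s5}, and the Appendix states the classical inequalities that they use.

\section{Notations and assumptions}\label{s2}
\subsection{Notations}
The ambient space is $\R^p$, with $p$ arbitrary, and $S_d=\R^p$ for $d\ge p$. The horizon $T\ge2$ is known. We set
\[
x=8\ln(2T),\qquad \Gamma=x^2\sqrt T,\qquad J=\lceil\log_2T\rceil,\qquad N=(J+1)^2(J+2).
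\]
Then $x\ge 11$, $J+1\le T$, $J+2\le x$ and $12\le N\le x^3$. For $l\ge0$, let $\pi_l(a)$ be the vector of the first $2^l\wedge p$ coordinates of $a$. Let $\Theta_l$ be a $(1/T)$-net of the unit ball of $S_{2^l}$, contained in this ball and with at most $(3T)^{2^l}$ points. Thus $\ln|\Theta_l|\le2^lx/4$. The letter $\kappa$ denotes a numerical constant that may change from line to line.

\subsection{Basic definitions}
\begin{definition}[Strategy]
A strategy chooses $a_t\in A_t$, possibly at random, from $A_t$ and the past sets, actions and rewards. It does not know $\theta$ or the future sets.
\end{definition}
\begin{definition}[Oblivious and reactive sets]
The action sets are oblivious if $A_1,\dots,A_T$ are fixed before the first round. They are reactive if $A_t$ may be a function of the past actions and rewards.
\end{definition}

\subsection{Main assumptions}
\noindent{\bf H1}: $\|\theta\|\le1$, and each $A_t$ is a nonempty compact subset of the unit ball. Given the past and $a_t=a$, the reward $Y_t$ has a law $\nu_{t,a}$ on $[-1,1]$, fixed in advance, with mean $\ip\theta a$.

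\noindent{\bf H2}: The action sets are oblivious.

\smallskip
Replacing each $A_t$ by a finite $(1/T)$-net of $A_t$ costs at most $1$ in \eqref{eq:regret}. For the upper bound, we therefore take the $A_t$ finite, of arbitrary cardinality. Ties are broken by a fixed rule.

\section{Technical tools}\label{s3}
In this section {\bf H1} and {\bf H2} hold, $j\ge0$ is fixed and $D=2^j$. We describe a procedure, called a \emph{run at level $j$}, which plays according to $S_D$ and measures its own error. A run may start at any time. We number its rounds from $1$, so that there are at most $T$ of them.

\subsection{Predictors and challengers}
Some rounds are declared \emph{training rounds} in Section \ref{s33}. The predictor uses only these:
\[
\hat\theta_t=\frac{\sum_{u\in\Theta_j}u\,e^{-\ell_t(u)/8}}{\sum_{u\in\Theta_j}e^{-\ell_t(u)/8}},\qquad \ell_t(u)=\sum_{s<t,\ s\ \mathrm{training}}(Y_s-\ip u{a_s})^2 .
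\]
Let $b_t$ maximize $\ip{\hat\theta_t}{\cdot}$ on $A_t$. A \emph{challenger} is a point $u$ of some $\Theta_l$. Let $a_t^u$ maximize $\ip u\cdot$ on $A_t$. The disagreement between $u$ and the predictor is
\begin{equation}\label{eq:c}
c_t(u)=\ip{u}{a_t^u-b_t}+\ip{\hat\theta_t}{b_t-a_t^u}.
\end{equation}
Both terms belong to $[0,2]$. For each integer $r\ge0$, let
\[
\Delta_r=2^{2-r},\qquad \rho_r=\frac{D\Gamma}{T\Delta_r},\qquad L_r=\lceil\Gamma/\Delta_r\rceil .
\]
We say that $u$ is \emph{$r$-active} at round $t$ if $\Delta_r/2<c_t(u)\le\Delta_r$. The scale $r$ is \emph{admissible} if $\rho_r\le1$. In that case $\Delta_r\ge\Gamma/T>8/T$, so $r<J$. A \emph{pair} is an index $(l,r)$ with $0\le l\le J$ and $r$ admissible.

Fix a pair, and cut the rounds into consecutive blocks $I_1,I_2,\dots$ of length $L_r$. At time $t$, for $u\in\Theta_l$ and a block $I_k$ that has begun, let $I_k(u)$ be the set of rounds $s\le t$ of $I_k$ at which $u$ is $r$-active. Put
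\[
n_k(u)=|I_k(u)|,\qquad G_k(u)=\sum_{s\in I_k(u)}\ip{\theta-\hat\theta_s}{a_s^u-b_s},\qquad X_k(u)=\frac{G_k(u)^2}{n_k(u)},
\]
with $0/0=0$. The dependence on $(l,r)$ and $t$ is left implicit. Note that $X_k(u)\le16n_k(u)$.

\subsection{Distribution of the challengers}\label{s32}
Each pair carries one probability $q_k$ on $\Theta_l$ for each block, and $q_1$ is uniform. Define
\[
z_k(u)=\frac1{\sqrt{n_k(u)}}\sum_{s\in I_k(u)}\Big(\pi_l(a_s^u-b_s),\ \ip{\hat\theta_s}{a_s^u-b_s}\Big),
\]
\[
M_k=\mathrm{Id}+\sum_{k'\le k}\sum_uq_{k'}(u)z_{k'}(u)z_{k'}(u)^\top,\qquad \gamma_k(u)=1\wedge z_k(u)^\top M_k^{-1}z_k(u),
\]
where $z_k(u)=0$ if $n_k(u)=0$. When $I_k$ is complete, let $q_{k+1}(u)$ be proportional to $q_k(u)2^{\gamma_k(u)}$. The learner can compute all of these. The unknown quantity is the \emph{loss} of the pair at time $t$,
\[
\Ls_t(l,r)=\sum_k\sum_uq_k(u)X_k(u),
\]
where $k$ ranges over the blocks that have begun. It controls the regret of the actions $b_s$.

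\begin{lemma}\label{lem:design}
Let $l\le J$ and assume that $\theta\in S_{2^l}$. Then, surely, for all $t$,
\[
\sum_{s\le t}\max_{a\in A_s}\ip{\theta}{a-b_s}\le2+D\Gamma+2^{l+2}x\sum_{r\ \mathrm{admissible}}\Big(\Gamma+\frac{8\Ls_t(l,r)}{\Delta_r}\Big).
\]
\end{lemma}
\noindent{\bf Comments:}
\begin{itemize}
\item The $q_k$ play the role of an optimal design in the sense of Kiefer \& Wolfowitz \cite{KW}, on policies instead of actions. Hanna, Yang \& Fragouli \cite{HYF} treated policies as arms for i.i.d.\ contexts. Here the design is learned online, using exponential weights \cite{CBL} and the log-determinant potential of \cite{DHK,APS}.
\item The errors are summed over a block before being squared. The loss is thus the squared norm of a histogram-type projection of the prediction error, with one cell for each $(k,u)$.
\end{itemize}

\subsection{Exploration}\label{s33}
To \emph{try} $u$ at scale $r$ in round $t$ means the following. If $u$ is $r$-active, draw a uniform sign $\sigma_t$, and play $a_t^u$ if $\sigma_t=1$ and $b_t$ if $\sigma_t=-1$. If $u$ is not $r$-active, play $b_t$.

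At the beginning of each block $I_k$ of each pair, and for each $i\in\{0,\dots,J\}$, we create $2^i$ \emph{probes of index $i$}. Independently, each probe is \emph{open} with probability $\rho_r$ and receives a challenger drawn from $q_k$, which it keeps for the whole block.

At round $t$, draw a label $(l,r,i)$ uniformly among the $N$ elements of $\{0,\dots,J\}^2\times\{0,\dots,J,*\}$. The training rounds are those with $i=*$. If $r$ is not admissible, play $b_t$. Otherwise, let $I_k$ be the current block of the pair $(l,r)$.
\begin{itemize}
\item If $i=*$, then with probability $\rho_r$ draw a fresh challenger from $q_k$ and try it at scale $r$. With probability $1-\rho_r$, play $b_t$.
\item If $i\ne*$, pick uniformly one of the $2^i$ probes of index $i$ of this block. If it is open, try its challenger at scale $r$. Otherwise play $b_t$.
\end{itemize}
The rate $\rho_r$ is inversely proportional to the bound $\Delta_r$ on the predicted gap, in the spirit of Foster \& Rakhlin \cite{FR}. When the model of the run is correct, all the losses are small.

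\begin{lemma}\label{lem:train}
Assume that $\theta\in S_D$. With probability at least $1-1/T$, for all pairs and all $t$,
\[
\rho_r\Ls_t(l,r)\le144\,NxD .
\]
\end{lemma}

\subsection{Estimation of the loss}
Consider an open probe of index $i$ in the block $I_k$, with challenger $u$. At each round of the block, it is picked with probability $\alpha=2^{-i}/N$. Let $w_s=\sigma_s(Y_s-\ip{\hat\theta_s}{a_s})$ if it is picked at a round $s\in I_k(u)$, and $w_s=0$ otherwise. The sum $Z=\sum_{s\le t}w_s$ estimates $\alpha G_k(u)/2$. Following \cite{Le}, we subtract from $Z^2$ a resampling estimator of its variance. With independent Rademacher weights $W_s$, this gives
\[
p_W=\E_W\Big(\sum_{s\le t}W_sw_s\Big)^2=\sum_{s\le t}w_s^2,\qquad U=Z^2-p_W=\sum_{s\ne s'\le t}w_sw_{s'} .
\]
The probe \emph{fires} at time $t$ if
\[
U>20\,x\,(\alpha n_k(u)+x).
\]
Let $F_t(l,r)$ be the number of open probes of the pair, over all indices and all blocks that have begun, which fire at time $t$.

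\begin{theo}\label{th:ball}
For every $\theta$ in the unit ball of $\R^p$, with probability at least $1-1/T$, for all pairs and all $t$,
\[
\frac{\rho_r\Ls_t(l,r)}{600\,Nx}-D-x\ \le\ F_t(l,r)\ \le\ \frac{\rho_r\Ls_t(l,r)}{Nx}+x .
\]
\end{theo}
\noindent{\bf Comments:}
\begin{itemize}
\item The left inequality says that $\Ls_t\le600Nx(F_t+D+x)/\rho_r$. This is a confidence ball around the predictor, valid whatever the dimension of $\theta$. By the right inequality and Lemma \ref{lem:train}, its radius adapts to $S_D$ when $\theta\in S_D$.
\item The remainder does not depend on $2^l$ or on the number of cells. This is compatible with the lower bound of \cite{Le}, because the learner decides which cells to sample repeatedly.
\item A loss spread over most challengers is seen by a few long probes (small $i$). A loss carried by rare challengers is seen by many short probes (large $i$). Giving the same budget to each scale is Levin's work investment strategy, see Goldreich \cite{Go}. A related device is used for non-stationary bandits by Auer, Gajane \& Ortner \cite{AGO}.
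\end{itemize}

\section{Main results}\label{s4}
\subsection{An adaptive strategy}
\subsubsection*{Construction}
Start a run at level $0$. A run at level $j$ stops at the end of its first round $t$ such that
\begin{equation}\label{eq:stop}
F_t(l,r)>144\cdot2^j+x\quad\text{for some pair }(l,r).
\end{equation}
All its data are then discarded, and a run at level $j+1$ starts at the next round.

\subsubsection*{Regret bound}
\begin{theo}\label{th:main}
Assume {\bf H1} and {\bf H2}. There is a numerical constant $\kappa$ such that this strategy satisfies, for all $d\ge1$ and all $\theta\in S_d$,
\[
\E R_T\le\kappa\,d\sqrt T\,\ln^5(2T).
\]
\end{theo}
\noindent{\bf Comments:}
\begin{itemize}
\item The bound does not involve $p$, the number of actions, any eigenvalue of a design, or the size of the coordinates of $\theta$. It is sublinear whenever $d\le T^{1/2-\epsilon}$.
\item The rate is optimal up to the logarithmic factor. Even with $d$ known and a fixed action set, the regret can be of order $d\sqrt T$ for $T\ge d^2$ \cite{DHK}.
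\item The usual doubling of the horizon removes the knowledge of $T$.
\item The strategy enumerates nets of exponential size. We do not know whether the same rate can be reached in polynomial time. We have not optimized the constants or the power of the logarithm.
\end{itemize}

\subsection{Optimal rate for reactive action sets}
Assumption {\bf H2} cannot be dropped. Without it, the square that appears in the earlier bounds is necessary.

\begin{theo}\label{th:lower}
Let $d\ge16$, $p\ge d+1$ and $B>0$. There are reactive action sets, with rewards in $\{-1,1\}$ satisfying {\bf H1}, such that the following holds. If a strategy has $\E R_T\le B$ for all $\theta\in S_1$ with $\|\theta\|\le1$, then for some $\theta\in S_{d+1}$ with $\|\theta\|\le1$,
\[
\E R_T\ge\frac T{32}\Big(1\wedge\frac{d^2}{128B}\Big).
\]
\end{theo}
\noindent{\bf Comments:}
\begin{itemize}
\item Take $B$ equal to $\sqrt T$ up to logarithms, and $T\ge d^4$. The lower bound is then $d^2\sqrt T$ up to logarithms. Regret balancing reaches this rate for adversarially generated action sets \cite{Pa2}. Hence the best exponent of $d$ in front of $\sqrt T$ is $1$ for oblivious sets and $2$ for reactive sets.
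\item As in the testing lower bound of \cite{Le}, we compare a parameter of the small model with a mixture over the large one. Reactive adversaries were used against model selection in \cite{MZ}. Ours offers, apart from one safe action, only actions orthogonal to a posterior mean. The two laws of the observations then coincide exactly.
\end{itemize}

\subsection{Application to contextual bandits}
Let $\xi_1,\dots,\xi_T$ be random contexts, i.i.d.\ or not, which the learner does not influence. Let $\mathcal A$ be any action space. Let $\phi^m(\xi,a)\in\R^{d_m}$, $m=1,\dots,M$, be feature maps, each made of the first coordinates of the next. Assume that $\phi^M(\xi,\mathcal A)$ is a compact subset of the unit ball for every $\xi$.

\begin{coro}
Suppose that, given all the contexts and the past, the reward of $a$ at round $t$ has a law on $[-1,1]$ depending only on $(\xi_t,a)$, with mean $\ip{\theta}{\phi^m(\xi_t,a)}$. Here $m$ and $\theta$ are unknown and $\|\theta\|\le1$. Then the expected regret against the optimal policy is at most $\kappa\,d_m\sqrt T\ln^5(2T)$.
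\end{coro}
This is Theorem \ref{th:main}, applied conditionally on the contexts with $A_t=\phi^M(\xi_t,\mathcal A)$.

\section{Proofs}\label{s5}
We realize a run with two independent families of independent random seeds. The seed $\omega_t$ generates the label of round $t$, the other draws of the learner during this round, and the reward as a function of the action. Each probe has a seed of its own, which decides whether it is open and selects its challenger from $q_k$.

The action and the reward of a training round do not involve the probes, and the sets $A_t$ are fixed. An induction on $t$ therefore gives the following property, which is where {\bf H2} is used.

\medskip\noindent
{\bf (S)} The predictor $\hat\theta_t$, the action $b_t$, the current distributions $q_k$, and the values at time $t$ of $n_k(\cdot)$, $X_k(\cdot)$ and $\Ls_t$ are functions of $\omega_1,\dots,\omega_{t-1}$. Given all the $\omega_s$, the probes are independent, each is open with probability $\rho_r$, and its challenger has law $q_k$.

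\medskip
We write $\F_{t-1}$ for the $\sigma$-field of everything drawn before the label of round $t$.

\subsection{Proof of Lemma \ref{lem:design}}
Let $u^*\in\Theta_l$ satisfy $\|u^*-\theta\|\le1/T$. By \eqref{eq:c},
\[
\max_{a\in A_s}\ip\theta{a-b_s}\le\ip{u^*}{a_s^{u^*}-b_s}+\frac2T\le c_s(u^*)+\frac2T .
\]
If $c_s(u^*)>D\Gamma/T$, then $u^*$ is $r$-active at round $s$ for some admissible $r$. Hence
\begin{equation}\label{eq:greedy}
\sum_{s\le t}\max_{a\in A_s}\ip\theta{a-b_s}\le2+D\Gamma+\sum_{r\ \mathrm{admissible}}\Delta_r\sum_kn_k(u^*).
\end{equation}
Fix an admissible $r$. Let $I_1,\dots,I_K$ be the blocks that have begun at time $t$. All quantities relative to $I_K$ are computed on the rounds $s\le t$.

Since $2^\gamma\le e^\gamma\wedge(1+\gamma)$ on $[0,1]$, the definition of $q_k$ gives
\[
\frac{2^{\sum_k\gamma_k(u^*)}}{|\Theta_l|}\le\frac1{|\Theta_l|}\sum_u2^{\sum_k\gamma_k(u)}=\prod_k\sum_uq_k(u)2^{\gamma_k(u)}\le\exp\Big(\sum_k\sum_uq_k(u)\gamma_k(u)\Big).
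\]
With $M_0=\mathrm{Id}$, the inequality $1-1/\lambda\le\ln\lambda$ shows that
\[
\sum_uq_k(u)\gamma_k(u)\le\tr\big(M_k^{-1}(M_k-M_{k-1})\big)\le\ln\det M_k-\ln\det M_{k-1}.
\]
We have $\|z_k(u)\|^2\le8n_k(u)$, so $\tr(M_K-\mathrm{Id})\le8T$ and
\[
\ln\det M_K\le(2^l+1)\ln(1+8T)\le\tfrac34\,2^lx .
\]
Together with $\ln|\Theta_l|\le2^lx/4$, this yields
\begin{equation}\label{eq:H}
\sum_k\gamma_k(u^*)\le H:=2^{l+1}x .
\end{equation}

Let $\bar\theta=(\pi_l(\theta),-1)$. Since $\theta\in S_{2^l}$, we have $\ip{\bar\theta}{z_k(u)}^2=X_k(u)$ for every $u$. Thus $\bar\theta^\top M_k\bar\theta\le2+\Ls_t(l,r)$. If $u^*$ is $r$-active at round $s$, then
\[
\ip{\theta-\hat\theta_s}{a_s^{u^*}-b_s}\ge c_s(u^*)-\frac2T\ge\frac{\Delta_r}4 .
\]
For a block with $\gamma_k(u^*)<1$, the Cauchy--Schwarz inequality now gives
\[
n_k(u^*)\frac{\Delta_r^2}{16}\le X_k(u^*)\le\big(2+\Ls_t(l,r)\big)\gamma_k(u^*).
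\]
By \eqref{eq:H}, there are at most $H$ other blocks, and each has $n_k(u^*)\le L_r$. Therefore
\[
\Delta_r\sum_kn_k(u^*)\le H\Big(\Delta_rL_r+\frac{32+16\Ls_t(l,r)}{\Delta_r}\Big)\le H\Big(2\Gamma+\frac{16\Ls_t(l,r)}{\Delta_r}\Big).
\]
The last step uses $\Delta_rL_r\le\Gamma+4$ and $32/\Delta_r\le32T/\Gamma=32\Gamma/x^4$. Inserting this bound in \eqref{eq:greedy} proves the lemma.

\subsection{Proof of Lemma \ref{lem:train}}
Let $g_s=\ip{\hat\theta_s-\theta}{a_s}$ on training rounds and $g_s=0$ on the other rounds. Let $\varepsilon_s=Y_s-\ip\theta{a_s}$. Sums are over the whole run.

For $y\in[-1,1]$, the map $z\mapsto e^{-(y-z)^2/8}$ is concave on $[-1,1]$. So the cumulative square loss of the predictor on the training rounds exceeds that of any $u\in\Theta_j$ by at most $8\ln|\Theta_j|$, see \cite[Section 3.3]{CBL}. Some $u\in\Theta_j$ is within $1/T$ of $\theta$, and its cumulative loss exceeds that of $\theta$ by at most $4$. Hence
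\[
\sum_s(g_s^2-2\varepsilon_sg_s)\le2Dx+4\le3Dx .
\]
Given the past, the label and the action, $\varepsilon_s$ is centered and lies in an interval of length $2$. By Hoeffding's lemma, $\E\exp\sum_s(\varepsilon_sg_s/2-g_s^2/8)\le1$. With probability at least $1-e^{-x}$, we thus have $2\sum\varepsilon_sg_s\le\frac12\sum g_s^2+4x$, and then $\sum g_s^2\le14Dx$. We apply Lemma \ref{lem:chernoff} to $g_s^2/4\in[0,1]$. With probability at least $1-2e^{-x}\ge1-1/T$,
\begin{equation}\label{eq:train}
\sum_s\E\big(g_s^2\mid\F_{s-1}\big)\le36Dx .
\end{equation}

Fix a pair. Let $v_s(u)=\ip{\theta-\hat\theta_s}{a_s^u-b_s}$ if $u$ is $r$-active at round $s$, and $v_s(u)=0$ otherwise. Keeping only the label $(l,r,*)$ and using $(y^2+z^2)/2\ge(y-z)^2/4$, we get for $s\in I_k$
\[
\E\big(g_s^2\mid\F_{s-1}\big)\ge\frac{\rho_r}{4N}\sum_uq_k(u)v_s(u)^2 .
\]
Moreover, $X_k(u)\le\sum_{s\in I_k}v_s(u)^2$ at any time, by the Cauchy--Schwarz inequality. The lemma follows from \eqref{eq:train}.

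\subsection{Proof of Theorem \ref{th:ball}}
We first treat one probe. Write $n$, $G$, $X$ for the values at time $t$ of $n_k(u)$, $G_k(u)$, $X_k(u)$, where $u$ is its challenger.

\begin{lemma}\label{lem:probe}
For a given probe, the following holds with probability at least $1-3Te^{-x}$. If the probe is open, then at every time $t$,
\[
\alpha X\ge300x\ \Longrightarrow\ \text{the probe fires}\ \Longrightarrow\ \alpha X>4x .
\]
\end{lemma}
\begin{proof}
We work conditionally on the past at the creation of the probe, and assume that it is open. At a round $s$ of its block where $u$ is $r$-active,
\[
|w_s|\le2,\qquad\E(w_s\mid\F_{s-1})=\frac\alpha2\ip{\theta-\hat\theta_s}{a_s^u-b_s},\qquad\E(w_s^2\mid\F_{s-1})\le4\alpha .
\]
At the other rounds $w_s=0$. So $Z-\alpha G/2$ is a martingale in $t$, with increments bounded by $3$ and predictable variation at most $4\alpha n$. Put $h=x(\alpha n+x)$. We apply Lemma \ref{lem:freedman} with both signs and with $v=4\alpha n'$, for $n'=1,\dots,T$. With probability at least $1-2Te^{-x}$, for all $t$,
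\[
|Z-\alpha G/2|\le\sqrt{8\alpha nx}+2x\le\sqrt{12h}.
\]
By Lemma \ref{lem:chernoff}, with probability at least $1-e^{-x}$, the probe has been picked at no more than $2\alpha n+x$ active rounds, for all $t$. Then $p_W\le8(\alpha n+x)\le h$.

Assume that both events hold. If the probe fires, then $Z^2>20h$, so
\[
\alpha|G|/2>(\sqrt{20}-\sqrt{12})\sqrt h>\sqrt h .
\]
Hence $\alpha^2G^2>4x\alpha n$, that is, $\alpha X>4x$.

Conversely, let $\alpha X\ge300x$. Since $X\le16n$, we have $\alpha n\ge18x$ and $h\le1.06\,x\alpha n$. Therefore
\[
(\alpha G/2)^2=\alpha X\cdot\alpha n/4\ge75x\alpha n\ge70h .
\]
It follows that $Z^2\ge(\sqrt{70}-\sqrt{12})^2h\ge24h$, and $U\ge23h>20h$.
\end{proof}

There are at most $T^2$ pairs, $T$ blocks per pair and $4T$ probes per block. The conclusion of Lemma \ref{lem:probe} thus holds for all probes, outside an event of probability $12T^5e^{-x}$.

Fix a pair and a time $t$, and let $y_k(u)=X_k(u)/(Nx)$. Let $F^+$ be the number of open probes whose block $k$, index $i$ and challenger $u$ satisfy $y_k(u)>4\cdot2^i$. Define $F^-$ in the same way, with the condition $y_k(u)\ge300\cdot2^i$. Outside the event above,
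\[
F^-\le F_t(l,r)\le F^+ .
\]
By {\bf (S)}, conditionally on all the $\omega_s$, each of $F^+$ and $F^-$ is a sum of independent Bernoulli variables. Let $\mu^+$ and $\mu^-$ be their conditional means. For $0\le y\le T$,
\[
\sum_{i=0}^J2^i\,\mathbf 1\{y>4\cdot2^i\}\le\frac y2,\qquad\sum_{i=0}^J2^i\,\mathbf 1\{y\ge300\cdot2^i\}\ge\frac y{300}-1 .
\]
We have $y_k(u)\le16T/(Nx)\le T$. The number $K$ of blocks that have begun satisfies
\[
\rho_rK\le\rho_r(T\Delta_r/\Gamma+1)\le D+1\le2D .
\]
Hence
\[
\mu^+\le\frac{\rho_r\Ls_t(l,r)}{2Nx},\qquad\mu^-\ge\frac{\rho_r\Ls_t(l,r)}{300Nx}-2D .
\]
By Lemma \ref{lem:chernoff}, $F^+\le2\mu^++x$ and $F^-\ge\mu^-/2-x$, with probability at least $1-2e^{-x}$. These are the two inequalities of the theorem. A union bound over pairs and times gives a total probability of failure at most $(12T^5+2T^3)(2T)^{-8}\le1/T$.

\subsection{Proof of Theorem \ref{th:main}}
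The regret of one round lies in $[0,2]$, so we may assume $d\le T$. Let $l^*=\lceil\log_2d\rceil\le J$. Then $\theta\in S_{2^{l^*}}$ and $2^{l^*}<2d$.

Each level uses fresh randomness. Conditionally on the past at its start, it is therefore a run on a fixed sequence of sets, stopped according to \eqref{eq:stop}. In the analysis we let this run continue until the horizon.

\medskip\noindent
{\bf Levels above $l^*$.} At level $l^*$, Lemma \ref{lem:train} and Theorem \ref{th:ball} show that $F_t(l,r)\le144D+x$ for all pairs and all $t$, with probability at least $1-2/T$. The levels $j>l^*$ are thus reached with probability at most $2/T$. They contribute at most $4$ to $\E R_T$.

\medskip\noindent
{\bf A level $j\le l^*$.} Let $D=2^j$. Let $\tau$ be the first round of the run at which
\[
\rho_r\Ls_\tau(l,r)>10^5Nx(D+x)\quad\text{for some pair},
\]
or its last round if there is no such time. On the event of Theorem \ref{th:ball}, this inequality implies \eqref{eq:stop}, so the level ends at time $\tau$ or earlier. Regrets are nonnegative. Hence the expected regret of the level is at most $2$ plus the expected regret of the continued run up to time $\tau$.

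Let $e_t$ be the expected regret of round $t$ of the continued run, given $\omega_1,\dots,\omega_{t-1}$. By {\bf (S)}, the event $\{t\le\tau\}$ is determined by these seeds. Since $e_\tau\le2$, the expected regret of the level is at most
\begin{equation}\label{eq:level}
4+\E\sum_{t<\tau}e_t .
\end{equation}
Again by {\bf (S)}, given these seeds and a label $(l,r,i)$ with $r$ admissible, a challenger is tried with probability $\rho_r$ and has law $q_k$. This is true whether or not $i=*$. Thus
\[
e_t=\max_{a\in A_t}\ip\theta{a-b_t}+\frac1{(J+1)^2}\sum_{(l,r)}\frac{\rho_r}2\sum_uq_k(u)\,\mathbf 1\{u\text{ is $r$-active at }t\}\ip\theta{b_t-a_t^u},
\]
where $k$ is the current block of the pair $(l,r)$.

If $\tau=1$, the sum in \eqref{eq:level} is empty. Otherwise we evaluate all block quantities at time $\tau-1$. We have $\rho_r\Delta_r=D\Gamma/T$ and $NxT\le x^4T=\Gamma^2$. So the definition of $\tau$ gives, for every pair,
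\begin{equation}\label{eq:small}
\frac{\Ls_{\tau-1}(l,r)}{\Delta_r}\le10^5\Big(1+\frac xD\Big)\Gamma .
\end{equation}
There are at most $x$ admissible scales. Lemma \ref{lem:design} with $l=l^*$ therefore bounds the sum over $t<\tau$ of the first terms of $e_t$ by
\[
2+D\Gamma+\kappa\,d\,x^2\Big(1+\frac xD\Big)\Gamma .
\]

We turn to the second terms. If $u$ is $r$-active at round $t$, then \eqref{eq:c} gives $\ip{\hat\theta_t}{b_t-a_t^u}\le\Delta_r$. The sum of $\ip\theta{b_t-a_t^u}$ over $t\in I_k(u)$ is thus at most
\[
\Delta_rn_k(u)-G_k(u)\le2\Delta_rn_k(u)+\frac{X_k(u)}{4\Delta_r}.
\]
We multiply by $\rho_rq_k(u)/2$, sum over $u$ and $k$, and use $\rho_r\le1$. Before the division by $(J+1)^2$, each pair contributes at most
\[
\rho_r\Delta_rT+\frac{\Ls_{\tau-1}(l,r)}{\Delta_r}\le D\Gamma+10^5\Big(1+\frac xD\Big)\Gamma,
\]
by \eqref{eq:small}. There are at most $(J+1)^2$ pairs. Consequently, \eqref{eq:level} is at most
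\[
\kappa\Big(2^j+d\,x^2(1+2^{-j}x)\Big)\Gamma .
\]

\medskip\noindent
{\bf Conclusion.} We have $\sum_{j\le l^*}2^j\le4d$ and $\sum_{j\le l^*}(1+2^{-j}x)\le3x$. Hence $\E R_T\le\kappa\,d\,x^3\Gamma=\kappa\,d\,x^5\sqrt T$.

\subsection{Proof of Theorem \ref{th:lower}}
We work in $S_{d+1}=\R\times\R^d$. Set
\[
\Delta=\frac12\wedge\frac{d^2}{256B},\qquad\lambda=\frac\Delta{\sqrt d},\qquad\theta_\zeta=\Big(\frac\Delta{16},\zeta\Big)\quad\text{for }\zeta\in[-\lambda,\lambda]^d .
\]
Then $\|\zeta\|\le\Delta$, $\|\theta_\zeta\|\le1$ and $\theta_0\in S_1$. Rewards take the values $\pm1$, with $\p(Y_t=y\mid a_t)=(1+y\ip\theta{a_t})/2$.

Let $\mu_1$ be the law $\mathcal N(0,\lambda^2\mathrm{Id})$ conditioned on $[-\lambda,\lambda]^d$. A standard Gaussian variable conditioned on $[-1,1]$ has variance $0.29\ldots$, so $\int\|\zeta\|^2d\mu_1\ge\Delta^2/4$. Given a history, define the probability
\[
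\mu_t(d\zeta)\propto\prod_{s<t}\big(1+Y_s\ip{\theta_\zeta}{a_s}\big)\,\mu_1(d\zeta).
\]
Let $m_t$ and $C_t$ be its mean and covariance. The action set is
\[
A_t=\{(1,0)\}\cup\{(0,u):\ \|u\|\le1,\ \ip u{m_t}=0\}.
\]
It is a function of the past only. We call the actions $(0,u)$ \emph{risky}.

\medskip\noindent
{\bf The two laws coincide.} Let $\p_0$ be the law of the game under $\theta_0$. Let $\bar\p$ be its law when $\zeta$ is drawn from $\mu_1$ and $\theta=\theta_\zeta$. Under $\bar\p$, the law of $\zeta$ given the past and $a_t$ is $\mu_t$. So the conditional mean of $Y_t$ is $\Delta/16$ for the action $(1,0)$, and $\ip{m_t}u=0$ for a risky action. These are also the means under $\p_0$. As the rewards are binary, the history has the same law under $\p_0$ and $\bar\p$.

Let $n$ be the expected number of risky actions, which is common to both laws. Under $\p_0$, the expected regret equals $n\Delta/16$ and is at most $B$. Hence
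\begin{equation}\label{eq:n}
n\le\frac{16B}\Delta\le\frac{d^2}{16\Delta^2}.
\end{equation}

\medskip\noindent
{\bf The posterior stays diffuse.} Each factor $1+Y_s\ip{\theta_\zeta}{a_s}$ is positive and affine in $\zeta$ on the cube, hence log-concave. Lemma \ref{lem:BL} gives $C_t\preceq\lambda^2\mathrm{Id}$. The action $(1,0)$ leaves $\mu_t$ unchanged. After a risky action $(0,u)$, the condition $\ip u{m_t}=0$ gives
\[
m_{t+1}=\int\zeta\,\big(1+Y_t\ip\zeta u\big)\,\mu_t(d\zeta)=m_t+Y_tC_tu .
\]
Under $\bar\p$, $(m_t)$ is a martingale started at $0$. By \eqref{eq:n},
\[
\bar\E\|m_t\|^2\le\lambda^4n\le\Delta^2/16 .
\]
Let $P_t$ be the orthogonal projection onto $m_t^\perp$, a subspace of codimension at most one. Since $d\ge16$,
\[
\bar\E\|P_t\zeta\|^2=\bar\E\tr(P_tC_t)\ge\bar\E\|\zeta\|^2-\bar\E\|m_t\|^2-\lambda^2\ge\frac{\Delta^2}4-\frac{\Delta^2}{16}-\frac{\Delta^2}{16}=\frac{\Delta^2}8 .
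\]

\medskip\noindent
{\bf Conclusion.} The best risky action at round $t$ has mean reward $\|P_t\zeta\|$. Since $\|P_t\zeta\|\le\Delta$, we have $\bar\E\|P_t\zeta\|\ge\Delta/8$. The expected reward of the learner under $\bar\p$ is at most $\Delta/16$. Thus $\bar\E R_T\ge T\Delta/16$, and the same bound holds under $\theta_\zeta$ for at least one $\zeta$. This is the announced inequality.

\section{Appendix}
\begin{lemma}\label{lem:chernoff}
Let $V_s\in[0,1]$ be adapted to a filtration, and let $\bar V_s$ be the conditional mean of $V_s$ given the past. Each of the following statements holds with probability at least $1-e^{-x}$:
\[
\forall t,\ \sum_{s\le t}V_s\le2\sum_{s\le t}\bar V_s+x;\qquad\qquad\forall t,\ \sum_{s\le t}\bar V_s\le2\sum_{s\le t}V_s+2x .
\]
\end{lemma}
\begin{proof}
On $[0,1]$, $e^v\le1+2v$ and $e^{-v}\le1-v/2$. Hence $\exp\sum_{s\le t}(V_s-2\bar V_s)$ and $\exp\sum_{s\le t}(\bar V_s/2-V_s)$ are nonnegative supermartingales started at $1$. The maximal inequality gives both claims.
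\end{proof}

\begin{lemma}[Freedman \cite{Fr}]\label{lem:freedman}
Let $(Q_t)$ be a martingale started at $0$, with increments bounded by $b$ and predictable quadratic variation $\langle Q\rangle_t$. For all $v>0$,
\[
\p\Big(\exists t:\ Q_t\ge\sqrt{2vx}+\tfrac23bx\ \text{ and }\ \langle Q\rangle_t\le v\Big)\le e^{-x}.
\]
\end{lemma}

\begin{lemma}[Brascamp \& Lieb \cite{BL}]\label{lem:BL}
If a probability on $\R^d$ has a log-concave density with respect to $\mathcal N(0,\lambda^2\mathrm{Id})$, then its covariance matrix is at most $\lambda^2\mathrm{Id}$.
\end{lemma}

\begin{thebibliography}{99}
\small
\bibitem{APS} Y. Abbasi-Yadkori, D. P\'al and Cs. Szepesv\'ari. Improved algorithms for linear stochastic bandits. \emph{NeurIPS}, 2011.
\bibitem{ALNS} A. Agarwal, H. Luo, B. Neyshabur and R. Schapire. Corralling a band of bandit algorithms. \emph{COLT}, 2017.
\bibitem{AGO} P. Auer, P. Gajane and R. Ortner. Adaptively tracking the best bandit arm with an unknown number of distribution changes. \emph{COLT}, 2019.
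\bibitem{Ba} Y. Baraud. Confidence balls in Gaussian regression. \emph{Ann. Statist.} 32, 2004.
\bibitem{BL} H. Brascamp and E. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22, 1976.
\bibitem{CBL} N. Cesa-Bianchi and G. Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.
\bibitem{CMB} N. Chatterji, V. Muthukumar and P. Bartlett. OSOM: a simultaneously optimal algorithm for multi-armed and linear contextual bandits. \emph{AISTATS}, 2020.
\bibitem{Cu} A. Cutkosky, C. Dann, A. Das, C. Gentile, A. Pacchiano and M. Purohit. Dynamic balancing for model selection in bandits and RL. \emph{ICML}, 2021.
\bibitem{DHK} V. Dani, T. Hayes and S. Kakade. Stochastic linear optimization under bandit feedback. \emph{COLT}, 2008.
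\bibitem{FKL} D. Foster, A. Krishnamurthy and H. Luo. Model selection for contextual bandits. \emph{NeurIPS}, 2019.
\bibitem{FKLopen} D. Foster, A. Krishnamurthy and H. Luo. Open problem: model selection for contextual bandits. \emph{COLT}, 2020.
\bibitem{FR} D. Foster and A. Rakhlin. Beyond UCB: optimal and efficient contextual bandits with regression oracles. \emph{ICML}, 2020.
\bibitem{Fr} D. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3, 1975.
\bibitem{GSR} A. Ghosh, A. Sankararaman and K. Ramchandran. Problem-complexity adaptive model selection for stochastic linear bandits. \emph{AISTATS}, 2021.
\bibitem{Go} O. Goldreich. On multiple input problems in property testing. \emph{APPROX/RANDOM}, 2014.
\bibitem{HYF} O. Hanna, L. Yang and C. Fragouli. Contexts can be cheap: solving stochastic contextual bandits with linear bandit algorithms. \emph{COLT}, 2023.
\bibitem{KW} J. Kiefer and J. Wolfowitz. The equivalence of two extremum problems. \emph{Canad. J. Math.} 12, 1960.
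\bibitem{KPA} S. K. Krishnamurthy, A. M. Propp and S. Athey. Towards costless model selection in contextual bandits: a bias-variance perspective. arXiv:2106.06483.
\bibitem{La} B. Laurent. Efficient estimation of integral functionals of a density. \emph{Ann. Statist.} 24, 1996.
\bibitem{Le} M. Lerasle. Adaptive non-asymptotic confidence balls in density estimation. arXiv:1007.4528, 2010.
\bibitem{MZ} T. Marinov and J. Zimmert. The Pareto frontier of model selection for general contextual bandits. \emph{NeurIPS}, 2021.
\bibitem{MK} V. Muthukumar and A. Krishnamurthy. Universal and data-adaptive algorithms for model selection in linear contextual bandits. \emph{ICML}, 2022.
\bibitem{Pa1} A. Pacchiano, M. Phan, Y. Abbasi-Yadkori, A. Rao, J. Zimmert, T. Lattimore and Cs. Szepesv\'ari. Model selection in contextual stochastic bandit problems. \emph{NeurIPS}, 2020.
\bibitem{Pa2} A. Pacchiano, C. Dann, C. Gentile and P. Bartlett. Regret bound balancing and elimination for model selection in bandits and RL. arXiv:2012.13045.
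\bibitem{RV} J. Robins and A. van der Vaart. Adaptive nonparametric confidence sets. \emph{Ann. Statist.} 34, 2006.
\bibitem{ZN} Y. Zhu and R. Nowak. Pareto optimal model selection in linear bandits. \emph{AISTATS}, 2022.
\end{thebibliography}
\end{document}
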